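\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\G}{\Gamma}
\newcommand{\FF}[3]{{}_3F_2\left(\genfrac{}{}{0pt}{}{#1}{#2};#3\right)}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Corrected Form of a Claim of Ramanujan]{A Short Proof of the
Corrected Form of a Claim on Page 336 of Ramanujan's Lost Notebook}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndt, Dixit, Roy, and Zaharescu replaced a false claim of Ramanujan about a
divisor series by a true identity, whose summands take one hypergeometric
form for $n<x$ and another for $n\geq x$. We give a short proof of their
theorem in full generality. For small $x$, the identity comes from expanding
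the exponential function and summing term by term. It extends to all $x$ by
analytic continuation, and the two forms of the summand correspond to the two
parts of a beta integral. No Mellin--Barnes integral is used.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Series in which a divisor function is multiplied by an exponential or
trigonometric function of $\sqrt n$ have accompanied the Dirichlet divisor
problem since the work of G.~F.~Vorono\"{\i} \cite{voronoi} and G.~H.~Hardy
\cite{hardy}. Write $\sigma_s(n)=\sum_{d\mid n}d^s$. One series of this kind,
\begin{equation*}
S(x):=\sum_{n=1}^{\infty}\frac{\sigma_s(n)}{\sqrt n}\,e^{-2\pi\sqrt{2nx}}
\sin\left(\frac{\pi}{4}+2\pi\sqrt{2nx}\right),
\end{equation*}
is recorded on page 336 of Ramanujan's lost notebook \cite{lnb}. Ramanujan
expresses it in terms of
$\sum\sigma_s(n)\{(x-in)^{-s-1/2}-(x+in)^{-s-1/2}\}$, which diverges; see
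\cite{bclz}. The correct transformation was found by B.~C.~Berndt, A.~Dixit,
A.~Roy, and A.~Zaharescu \cite[Theorem 1.1]{bdrz}, and our purpose is to give
a simpler proof of it.

Some notation is needed for the statement. For complex $s$, put
\[
\sigma=\Re s,\qquad \nu=s+\tfrac12,\qquad \theta=\tfrac12\pi s.
\]
Powers have their principal values, and $\sum_\pm$ denotes a sum over the
upper and lower signs. We write $(a)_k=a(a+1)\cdots(a+k-1)$, with $(a)_0=1$.
The only ${}_3F_2$ series that occur are of the form
\begin{equation}\label{hyp}
\FF{\frac a2,\frac{a+1}2,1}{\frac b2,\frac{b+1}2}{z}
=\sum_{j=0}^{\infty}\frac{(a)_{2j}}{(b)_{2j}}z^j.
\end{equation}

\begin{theorem}[Berndt, Dixit, Roy, and Zaharescu]\label{main}
Let $\sigma>0$ and $x>0$, and suppose that $\sigma<\frac12$ if $x$ is an
integer. Then
\begin{equation}\label{mainid}
S(x)=P(x)+\frac{\sqrt x}{\pi^s}\bigg\{
\sum_{n<x}\frac{\sigma_s(n)}{n^{s+1}}A\Big(\frac xn\Big)
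+\sum_{n\geq x}\frac{\sigma_s(n)}{n^{s+1}}B\Big(\frac xn\Big)\bigg\},
\end{equation}
where
\begin{align*}
P(x)&:=\frac{\zeta(1-s)}{2\pi\sqrt x}
+\frac{\zeta(\frac12)\zeta(\frac12-s)}{\sqrt2}
-\frac{\G(\nu)\zeta(-s)\cot\theta}{2^{s+1}(\pi x)^{\nu}},\\
A(y)&:=-\frac{\G(\frac14+\frac s2)}{\sqrt{2y}\,\G(\frac14-\frac s2)}
-\frac{\G(\nu)\cot\theta}{2^{s+1}\sqrt\pi\,y^{s+1}}
\bigg\{\Big(1+\frac iy\Big)^{-\nu}+\Big(1-\frac iy\Big)^{-\nu}\bigg\}\\
&\qquad+\frac{2^{-s}}{y\,\G(1-s)\sin\theta}\,
\FF{\frac14,\frac34,1}{\frac{1-s}2,1-\frac s2}{-\frac1{y^2}},\\
B(y)&:=-\frac{\G(s)\cos\theta}{2^{s-1}\pi y}
\left\{\FF{\frac s2,\frac{1+s}2,1}{\frac14,\frac34}{-y^2}-1\right\}\\
&\qquad-\frac{i\,\G(\nu)}{2^{s+1}\sqrt{\pi y}}
\Big\{\sin\frac{\pi\nu}2\,\big((1+iy)^{-\nu}-(1-iy)^{-\nu}\big)\\
&\hspace{3.6cm}
+i\cos\frac{\pi\nu}2\,\big((1+iy)^{-\nu}+(1-iy)^{-\nu}-2\big)\Big\}.
\end{align*}
\end{theorem}

When $s$ is an integer, $P$ and $A$ are to be read as limits in $s$; the
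proof shows that these limits exist. In \cite{bdrz}, the second term of $A$
carries a factor equal to $0$ for odd integers $s$ and to $1$ otherwise. We
omit it, because $\cot\theta=0$ for odd $s$.

The only earlier proof known to us is that of \cite[Sections 3 and 4]{bdrz}.
There $S(x)$ is written as a Mellin--Barnes integral, and a shift of the line
of integration turns it into a series of further such integrals. The main
labor is their evaluation \cite[Lemma 1.2]{bdrz}. The line is moved to
$+\infty$ if $n<x$ and to $-\infty$ if $n\geq x$, the remaining integral is
estimated in each case, and four infinite families of residues are computed
and summed.

Our proof avoids all of these integrals, and with them Mellin inversion,
Stirling's formula in vertical strips, and growth estimates for $\zeta$ in
the critical strip. The point is that $A$ and $B$ are restrictions of a
single analytic function. It therefore suffices to treat $0<x<1$, where
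\eqref{mainid} is an identity between power series in $\sqrt x$. We use two
elementary lemmas. The first supplies the power series.

\begin{lemma}\label{sumlemma}
Let $\Re\alpha>0$, and suppose that
$\sum_{k\geq0}|c_k|r^{k/2}=O(e^{\tau r})$ as $r\to\infty$, for some
$\tau<2\pi$. If $f(u):=\sum_{k\geq0}c_ku^{\alpha-1+k/2}$ is $O(|u|^{-2})$ as
$|u|\to\infty$ in the half-plane $\Re u>0$, then
\[
\sum_{m=1}^{\infty}f(m)=\int_0^\infty f(u)\,du
+\sum_{k=0}^{\infty}c_k\,\zeta\Big(1-\alpha-\frac k2\Big).
\]
\end{lemma}

The second supplies the analytic continuation.

\begin{lemma}\label{betalemma}
The function
\[
U(z):=-sz(1+z)^{-\nu}\int_0^1v^{-1/2}(1+zv)^{\nu-1}\,dv
\]
is analytic for $|\arg z|<\pi$ and entire in $s$. For $|z|<1$,
\begin{equation}\label{small}
U(z)=\sum_{k=1}^{\infty}\frac{(s)_k}{(\frac12)_k}(-z)^k,
\end{equation}
while for $|z|>1$ and $s\neq1,2,3,\dots$,
\begin{equation}\label{large}
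U(z)=\frac{\sqrt\pi\,\G(1-s)}{\G(\frac12-s)}\,z^{-s}\Big(1+\frac1z\Big)^{-\nu}
-\sum_{k=0}^{\infty}\frac{(\frac12)_k}{(1-s)_k}\Big(-\frac1z\Big)^k.
\end{equation}
\end{lemma}

Both lemmas are proved below, but the ideas in them are classical.
Lemma~\ref{sumlemma} is a variant, for half-integral steps in the exponent,
of the rule that Ramanujan's summation method may be applied termwise to a
power series of small exponential type; see B.~Candelpergher \cite{cand}. Its
first application, \eqref{phi} below, is a known expansion
\cite[Section 2.1]{paris}, of a type that goes back to Chapter 15 of
Ramanujan's second notebook \cite{II}. Lemma~\ref{betalemma} is a special
case of the connection formula for ${}_2F_1$
\cite[Sections 8.17 and 15.8]{nist}. A connection formula for ${}_3F_2$ is
used in \cite{bdrz}, after the theorem has been proved, to compare $A$ with
$B$ when $y=1$ or $s=2m+\frac12$. For odd $s$, related identities for
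$\sum\sigma_s(n)e^{-t\sqrt n}$ were given by K.~Chandrasekharan and
R.~Narasimhan \cite{cn}; see also \cite{bdgz}.

The same argument yields the companion identity \cite[Theorem 1.3]{bdrz},
whose proof is omitted in \cite{bdrz}. We state it with its two sums merged.

\begin{theorem}\label{comp}
For $\sigma>0$ and $x>0$,
\begin{align*}
&\sum_{n=1}^{\infty}\frac{\sigma_s(n)}{\sqrt n}\,e^{-2\pi\sqrt{2nx}}
\sin\left(\frac{\pi}{4}-2\pi\sqrt{2nx}\right)\\
&\quad=2\pi\sqrt x\,\zeta(-s)+\frac{\zeta(\frac12)\zeta(\frac12-s)}{\sqrt2}
+\frac{\G(\nu)\zeta(-s)}{2^{s+1}(\pi x)^{\nu}}\\
&\qquad+\frac{\G(\nu)}{2^{s+1}\pi^{\nu}}\sum_{n=1}^{\infty}\sigma_s(n)
\Big\{(x+in)^{-\nu}+(x-in)^{-\nu}-2n^{-\nu}\cos\frac{\pi\nu}2\Big\}.
\end{align*}
\end{theorem}

Section~\ref{prelim} collects the standard formulas that we need.
Theorem~\ref{main} is deduced from the lemmas in Section~\ref{proofmain}, and
the lemmas are proved in Section~\ref{prooflemmas}. Section~\ref{coal}
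concerns the merging of the two sums and contains the proof of
Theorem~\ref{comp}.

\section{Preliminary Results}\label{prelim}

We use the reflection and duplication formulas
\begin{equation}\label{gamma}
\G(w)\G(1-w)=\frac{\pi}{\sin\pi w},\qquad
\G(w)\G(w+\tfrac12)=2^{1-2w}\sqrt\pi\,\G(2w),
\end{equation}
and the functional equation \cite[Chapter 2]{titch}
\begin{equation}\label{fe}
\zeta(1-w)=2(2\pi)^{-w}\cos(\tfrac12\pi w)\G(w)\zeta(w).
\end{equation}
Duplication and \eqref{fe} give
\begin{equation}\label{coef}
\frac{\zeta(\frac{1-k}2)}{k!}
=\frac{\sqrt2\cos(\frac12\pi w)\,\zeta(w)}{(8\pi)^{k/2}\,\G(1+\frac k2)},
\qquad w=\frac{k+1}2,\quad k=2,3,\dots,
\end{equation}
and
\begin{equation}\label{polar}
\frac{2\G(2s+1)\zeta(s+1)}{(4\pi)^{2s+1}}
=-\frac{\G(\nu)\zeta(-s)}{2^{s+1}\pi^{\nu}\sin\theta}.
\end{equation}

We also need a form of the Abel--Plana summation formula, and Jensen's
integral for $\zeta$; see \cite{lindelof}. Their proofs are short enough to
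include. Put
\[
\langle G\rangle:=\frac\pi2\int_{-\infty}^{\infty}
\frac{G(\frac12+iv)}{\cosh^2\pi v}\,dv,
\qquad\text{so that}\quad\langle1\rangle=1.
\]
Let $G$ be analytic for $\Re u>0$, with $G(u)=O(1/|u|)$ for
$\Re u\geq\frac12$. The residue theorem for $\pi^2G(u)/\sin^2\pi u$ in the
strip $\frac12\leq\Re u\leq N+\frac12$ says that
$\langle G(\cdot+N)\rangle-\langle G\rangle=\sum_{m=1}^NG'(m)$. The first
term is $O(1/N)$, and so
\begin{equation}\label{plana}
\langle G\rangle=-\sum_{m=1}^{\infty}G'(m).
\end{equation}
In particular,
\begin{equation}\label{jensen}
\langle u^a\rangle=-a\,\zeta(1-a)
\end{equation}
for $\Re a<-1$, and hence for all $a$, since both sides are entire.

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{A Power Series}
For $\Re t>0$, define the analytic functions
\[
\phi(t):=\sum_{m=1}^{\infty}\frac{e^{-t\sqrt m}}{\sqrt m},\qquad
H(t):=\sum_{n=1}^{\infty}\frac{\sigma_s(n)}{\sqrt n}e^{-t\sqrt n}
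=\sum_{d=1}^{\infty}d^{s-1/2}\phi(t\sqrt d).
\]
We apply Lemma~\ref{sumlemma}, with $t>0$, first to the sum over $m$ and then
to the sum over $d$. The decay hypothesis holds both times, because
$\Re\sqrt u\geq\sqrt{|u|/2}$ for $\Re u>0$, and $\phi(z)=O(e^{-\Re z})$ for
$\Re z\geq1$.

The choice $f(u)=u^{-1/2}e^{-t\sqrt u}$, with $\alpha=\frac12$ and
$\sum|c_k|r^{k/2}=e^{t\sqrt r}$, gives
\begin{equation}\label{phi}
\phi(t)=\frac2t+\sum_{k=0}^{\infty}\zeta\Big(\frac{1-k}2\Big)\frac{(-t)^k}{k!}.
\end{equation}
This power series converges for every $t>0$, so \eqref{phi} persists for
$\Re t>0$.

Now let $0<t<4\pi$ and $f(u)=u^{s-1/2}\phi(t\sqrt u)$. By \eqref{phi}, $f$
has the required form, with $\alpha=s$, $c_0=2/t$, and
$c_{k+1}=\zeta(\frac{1-k}2)(-t)^k/k!$. Since
$\G(j+\frac32)\geq\frac12j!$, we have
$\sum_{k\geq0}\rho^{k/2}/\G(1+\frac k2)\leq(1+2\sqrt\rho)e^{\rho}$ for
$\rho>0$. Thus \eqref{coef} shows that
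$\sum|c_k|r^{k/2}=O(re^{t^2r/(8\pi)})$, where $t^2/(8\pi)<2\pi$. Moreover,
since $\sigma>0$, termwise integration of the series defining $\phi$ gives
$\int_0^\infty f(u)\,du=2\G(2s+1)\zeta(s+1)t^{-2s-1}$. Hence
\begin{equation}\label{H}
\begin{split}
H(t)&=\frac{2\G(2s+1)\zeta(s+1)}{t^{2s+1}}+\frac{2\zeta(1-s)}t\\
&\quad+\sum_{k=0}^{\infty}\zeta\Big(\frac{1-k}2\Big)
\zeta\Big(\frac{1-k}2-s\Big)\frac{(-t)^k}{k!}.
\end{split}
\end{equation}
As before, the identity persists for $\Re t>0$, $|t|<4\pi$.

Let $0<x<1$. We have
\begin{equation}\label{rot}
S(x)=\frac1{2i}\left\{e^{\pi i/4}H\big(4\pi\sqrt x\,e^{-\pi i/4}\big)
-e^{-\pi i/4}H\big(4\pi\sqrt x\,e^{\pi i/4}\big)\right\},
\end{equation}
so $S(x)$ is obtained from \eqref{H} on replacing each power $t^a$ by
$(4\pi\sqrt x)^a\sin\frac{\pi(1-a)}4$. By \eqref{polar}, the powers
$t^{-2s-1}$, $t^{-1}$, and $t^0$ contribute $P(x)$. The power $t^1$
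contributes nothing. For $k\geq2$, put $w=\frac{k+1}2$, so that
$\sin\frac{\pi(1-k)}4=\cos\frac{\pi w}2$. Using \eqref{coef} for the first
zeta factor and \eqref{fe} for the second, we obtain
\begin{equation}\label{series}
S(x)=P(x)+\frac1{\sqrt\pi\,(2\pi)^s}\sum_{k=2}^{\infty}
b_k\,\zeta(w)\zeta(w+s)\,x^{k/2},
\end{equation}
where
\[
b_k:=2(-1)^k\cos^2\frac{\pi w}2\,\cos\frac{\pi(w+s)}2\,
\frac{\G(w+s)}{\G(w+\frac12)}.
\]
Explicitly, for $j\geq1$,
\begin{gather*}
b_{2j}=\frac{\G(\nu)(\nu)_j}{j!}\cos\frac{\pi(\nu+j)}2,\qquad b_{4j+1}=0,\\
b_{4j-1}=-\frac{2\G(s)\cos\theta}{\sqrt\pi}\,
\frac{(-1)^j(s)_{2j}}{(\frac12)_{2j}}.
\end{gather*}

\subsection{Analytic Continuation}
For $\Re y>0$, define the analytic function
\begin{equation}\label{K}
K(y):=\frac{\G(\nu)}{2^{s+1}\sqrt{\pi y}}
\sum_\pm e^{\mp\pi i\nu/2}\big\{(1\pm iy)^{-\nu}-1\big\}
-\frac{\G(s)\cos\theta}{2^s\pi y}\sum_\pm U(\pm iy).
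\end{equation}
By the binomial theorem and \eqref{small},
\begin{equation}\label{Kseries}
K(y)=\frac1{2^s\sqrt\pi}\sum_{k=2}^{\infty}b_k\,y^{(k-1)/2},\qquad|y|<1,
\end{equation}
where the two parts of \eqref{K} supply the even and the odd $k$,
respectively. Insert $\zeta(w)\zeta(w+s)=\sum_{n\geq1}\sigma_s(n)n^{-w-s}$ in
\eqref{series}. The double series converges absolutely, because
$\sum|b_k|x^{k/2}<\infty$, $w\geq\frac32$, and
\begin{equation}\label{conv}
\sum_{n=1}^\infty|\sigma_s(n)|\,n^{-\sigma-3/2}\leq\zeta(\tfrac32)^2.
\end{equation}
Summing over $k$ first, we find that
\begin{equation}\label{single}
S(x)=P(x)+\frac{\sqrt x}{\pi^s}\sum_{n=1}^{\infty}
\frac{\sigma_s(n)}{n^{s+1}}K\Big(\frac xn\Big)
\end{equation}
for $0<x<1$. Now $K(y)=O(|y|^{1/2})$ as $y\to0$, by \eqref{Kseries}. In view
of \eqref{conv}, the series in \eqref{single} converges locally uniformly for
$\Re x>0$. By \eqref{rot}, $S(x)$ is also analytic there. Therefore
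\eqref{single} holds whenever $\Re x>0$.

\subsection{The Two Forms of the Summand}
It remains to identify $K$ with $B$ and $A$. For $0<y<1$, \eqref{small} and
\eqref{hyp} show that $\frac12\sum_\pm U(\pm iy)$ is the expression in the
first pair of braces in $B(y)$. Writing $e^{\mp\pi i\nu/2}$ in terms of sine
and cosine, we see that $K(y)=B(y)$. If $\sigma<\frac12$, the ${}_3F_2$
series in $B$ still converges at $y=1$ \cite[Theorem 2.1.2]{aar}, and
$K(1)=B(1)$ by Abel's limit theorem.

Let $y>1$, and suppose first that $s$ is not an integer. By reflection,
\[
\frac{\G(s)\cos\theta}{\pi}=\frac1{2\G(1-s)\sin\theta},\qquad
\frac{\sqrt\pi}{\G(\frac12-s)}=\frac{\G(\nu)\cos2\theta}{\sqrt\pi}.
\]
Also, $(1\pm iy)^{-\nu}=e^{\mp\pi i\nu/2}y^{-\nu}(1\mp i/y)^{-\nu}$. Thus
\eqref{K} and \eqref{large} give
\begin{align*}
K(y)&=-\frac{\G(\nu)\cos(\frac12\pi\nu)}{2^s\sqrt{\pi y}}
+\frac{\G(\nu)}{2^{s+1}\sqrt\pi\,y^{s+1}}\sum_\pm
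\Big(e^{\mp\pi i\nu}-\frac{e^{\mp i\theta}\cos2\theta}{\sin\theta}\Big)
\Big(1\mp\frac iy\Big)^{-\nu}\\
&\quad+\frac{2^{-s}}{y\,\G(1-s)\sin\theta}\sum_{j=0}^{\infty}
\frac{(\frac12)_{2j}}{(1-s)_{2j}}\Big(-\frac1{y^2}\Big)^j.
\end{align*}
These are the three terms of $A(y)$. For the first, \eqref{gamma} gives
$\G(\frac\nu2)/\G(\frac{1-\nu}2)=2^{1-\nu}\pi^{-1/2}\G(\nu)\cos(\frac12\pi\nu)$.
For the second, both coefficients in the sum equal $-\cot\theta$, since
\[
e^{\mp\pi i\nu}\sin\theta-e^{\mp i\theta}\cos2\theta
=\tfrac12(e^{\mp3i\theta}-e^{\mp i\theta})
-\tfrac12(e^{\mp3i\theta}+e^{\pm i\theta})=-\cos\theta.
\]
For the third, use \eqref{hyp}. Finally, $K(y)$ is analytic in $s$ for
$\sigma>0$, so at a positive integer $s$ the limit of $A(y)$ exists and
equals $K(y)$. Hence \eqref{single} is \eqref{mainid}, and
Theorem~\ref{main} is proved. \qed

\section{Proofs of Lemmas \ref{sumlemma} and \ref{betalemma}}\label{prooflemmas}

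\begin{proof}[Proof of Lemma \ref{sumlemma}]
For $\Re u>0$, let
\begin{equation}\label{G}
G(u):=\int_0^\infty f(r)\,dr
-\sum_{k=0}^{\infty}c_k\frac{u^{\alpha+k/2}}{\alpha+k/2}.
\end{equation}
Then $G'=-f$, and $G(r)\to0$ as $r\to+\infty$. Integrating $f$ along a
circular arc from $u$ to $|u|$, and from there to $+\infty$, we see that
$G(u)=O(1/|u|)$ for $\Re u\geq\frac12$. So $\sum f(m)=\langle G\rangle$, by
\eqref{plana}. On the line $u=\frac12+iv$, the absolute values of the terms
in \eqref{G} have sum $O(1+|u|^{\Re\alpha}e^{\tau|u|})$, whereas
$\cosh^{-2}\pi v\leq4e^{-2\pi|v|}$. We may therefore compute
$\langle G\rangle$ term by term, and \eqref{jensen} gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{betalemma}]
The analyticity of $U$ is clear from its definition, so by the identity
theorem we may assume that $z>0$. Then
\[
U(z)=-s\sqrt z\,(1+z)^{-\nu}J(\tfrac12,z),\qquad\text{where}\quad
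J(p,z):=\int_0^zv^{p-1}(1+v)^{\nu-1}\,dv.
\]
For $\Re p>0$ and $0<z<1$,
\begin{equation}\label{J}
J(p,z)=z^p(1+z)^{\nu}\sum_{k=0}^{\infty}\frac{(p+\nu)_k}{(p)_{k+1}}(-z)^k.
\end{equation}
Indeed, both sides tend to $0$ with $z$, and since
\[
\frac{d}{dz}\big\{z^{p+k}(1+z)^{\nu}\big\}
=z^{p-1}(1+z)^{\nu-1}\big\{(p+k)z^k+(p+\nu+k)z^{k+1}\big\},
\]
the derivative of the right side telescopes to $z^{p-1}(1+z)^{\nu-1}$. The
case $p=\frac12$ of \eqref{J} gives \eqref{small}.

For fixed $z>1$, both sides of \eqref{large} are analytic in $s$ away from
the positive integers, so we may assume that $\sigma<0$. Split Euler's beta
integral at $z$, and replace $v$ by $1/v$ in the part over $(z,\infty)$:
\[
\frac{\sqrt\pi\,\G(-s)}{\G(\frac12-s)}
=\int_0^\infty v^{-1/2}(1+v)^{\nu-1}\,dv=J(\tfrac12,z)+J(-s,1/z).
\]
Multiply by $-s\sqrt z\,(1+z)^{-\nu}=-sz^{-s}(1+1/z)^{-\nu}$, and expand
$J(-s,1/z)$ by \eqref{J}. The result is \eqref{large}.
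\end{proof}

\section{Coalescence}\label{coal}

It is shown in \cite[Section 5]{bdrz} that the two sums in \eqref{mainid}
coalesce when $s=2m+\frac12$, with $m$ a non-negative integer, and $x$ is not
an integer. Formula \eqref{single} merges them for every $s$ with $\sigma>0$
and every $x$ with $\Re x>0$. The condition $\sigma<\frac12$ at integers $x$
serves only to make the hypergeometric series in $B(1)$ converge. In the
companion identity the function $U$ drops out altogether, as we now show.

\begin{proof}[Proof of Theorem \ref{comp}]
The series on the left side is obtained by interchanging the two arguments of
$H$ in \eqref{rot}. Thus, for $0<x<1$, each power $t^a$ in \eqref{H} is
replaced by $(4\pi\sqrt x)^a\sin\frac{\pi(1+a)}4$. By \eqref{polar} and
$\zeta(0)=-\frac12$, the powers $t^1$, $t^0$, and $t^{-2s-1}$ give the first
three terms on the right side, and $t^{-1}$ gives nothing. For $k\geq2$, the
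factor $2\cos^2(\frac12\pi w)$ in $b_k$ becomes
$\sin\pi w=\cos(\frac12\pi k)$, which vanishes for odd $k$. These terms
therefore contribute
\[
\frac1{\sqrt\pi\,(2\pi)^s}\sum_{n=1}^{\infty}\frac{\sigma_s(n)}{n^{\nu}}
\sum_{j=1}^{\infty}b_{2j}\Big(-\frac xn\Big)^j.
\]
By the binomial theorem, the inner sum equals
$\frac12\G(\nu)\sum_\pm\{(x/n\pm i)^{-\nu}-(\pm i)^{-\nu}\}$. This proves the
theorem for $0<x<1$. The last expression is $O(1/n)$, locally uniformly for
$\Re x>0$, so by \eqref{conv} and analytic continuation the theorem holds for
all $x>0$.
\end{proof}

\end{document}
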